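\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\vLR}{\overline{LR}}
\newcommand{\conE}{\overset{\cE}{\longleftrightarrow}}
\newcommand{\conV}{\overset{\cV}{\longleftrightarrow}}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[teo]{Remark}
\numberwithin{equation}{section}

\title{The Phase Diagram of Ellipses Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

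\begin{document}
\maketitle

\begin{abstract}
We find the phase diagram of ellipses percolation for an arbitrary distribution $\rho$ of the major axis. The critical intensity $u_c$ of the covered set is positive if and only if $r^2\rho[r,\infty)$ is bounded, and the covered set percolates exactly when $u>u_c$. The vacant set percolates exactly when $u<u_c$ and $\int_1^\infty r^5\rho[r,\infty)^3\,dr<\infty$. For tails of order $r^{-\alpha}$ with $\alpha>2$, this proves the conjecture of Teixeira and Ungaretti that the two critical points agree. For $\alpha=2$ we show that the three thresholds they considered are equal, that the box-crossing property holds precisely on $(0,u_c]$, and that neither set percolates at $u_c$. The phase diagram is established for all locally finite planar Boolean models whose grains are convex and have a law invariant under rotations and reflections.

\vspace{0.5cm}\noindent{\it Math. Subject Classification:} 60K35, 82B43, 60G55.
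\end{abstract}

\section{Introduction}

In Bernoulli percolation on $\ZZ^2$, the open and dual configurations have their phase transitions at the same parameter, and at that parameter neither has an infinite cluster. Continuum percolation \cite{MR} with discs behaves in the same way. Ahlberg, Tassion and Teixeira \cite{ATT1,ATT2} proved this whenever the radius has a finite second moment, and without that moment the discs cover the plane \cite{Hall}. Long and thin grains allow for more possibilities, since they can create distant connections while covering little area.

The ellipses model of Teixeira and Ungaretti \cite{TU} is a basic example. Each point of a Poisson process of intensity $u$ on $\RR^2$ is the center of an ellipse with uniform direction and semi-axes $1$ and $R$, where $R$ has law $\rho$ on $[1,\infty)$. The union of the ellipses is the covered set $\cE$, and its complement is the vacant set $\cV$. A set percolates if it has an unbounded component, and the critical points are
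\[
u_c=\inf\{u>0;\ P_u[\cE\text{ percolates}]=1\},\qquad
\bar u_c=\inf\{u>0;\ P_u[\cV\text{ percolates}]=0\}.
\]
Let $\vLR(l;k)$ be the event that a box of height $l$ and width $kl$ has a horizontal vacant crossing. We say that the \emph{box-crossing property} holds at $u$ if, for every $k>0$,
\begin{equation}\label{eq:bcp}
0<\liminf_{l\to\infty}P_u[\vLR(l;k)]\le\limsup_{l\to\infty}P_u[\vLR(l;k)]<1.
\end{equation}
For ellipses this is equivalent to having bounds that are uniform in $l>0$, because a given ball is vacant with positive probability and covered with positive probability.

Reference \cite{TU} deals with tails $\rho[r,\infty)\asymp r^{-\alpha}$. It shows that both critical points vanish for $\alpha<2$ and that both are positive for $\alpha>2$, where they are conjectured to be equal (Conjecture 1.1 there). For $\alpha=2$ it shows that $\bar u_c=0<u_c$ and that \eqref{eq:bcp} holds for small $u$. In that case the authors ask what happens at $u_c$, and whether $u_c$ agrees with either of
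\begin{align*}
u_{\rm cross}&=\sup\{v;\ \eqref{eq:bcp}\text{ holds for all }u\in(0,v)\},\\
u_{\rm exp}&=\inf\{u;\ P_u[0\conV\partial B(l)]\text{ decays exponentially in }l\}.
\end{align*}

Our first theorem decides which of the two sets percolates, for every $u$ and with no regularity assumption on $\rho$. We only exclude the case of infinite mean, in which $\cE=\RR^2$ almost surely (see \cite[Section 4.1]{TU} or \cite[Proposition 1.1]{GKM}).

\begin{teo}\label{teo:ellipses}
Let $\rho$ be any distribution on $[1,\infty)$ with finite mean. Then $u_c>0$ if and only if $\sup_r r^2\rho[r,\infty)<\infty$. For every $u>0$, with probability one:
\begin{enumerate}[1.]
\item $\cE$ percolates if and only if $u>u_c$.
\item $\cV$ percolates if and only if $u<u_c$ and $\displaystyle\int_1^\infty r^5\rho[r,\infty)^3\,dr<\infty$.
\end{enumerate}
\end{teo}

For example, suppose that $\rho[r,\infty)\asymp r^{-2}(\log r)^{-\beta}$ as $r\to\infty$. Then
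\[
\bar u_c=u_c=0\ \text{ if }\beta<0,\qquad
\bar u_c=0<u_c\ \text{ if }0\le\beta\le\tfrac13,\qquad
\bar u_c=u_c>0\ \text{ if }\beta>\tfrac13.
\]
Discs of radius $R$ would cover the plane for every $\beta\le1$. The second theorem answers the questions of \cite{TU} quoted above.

\begin{teo}\label{teo:alpha}
Suppose that $\rho[r,\infty)\asymp r^{-\alpha}$ with $\alpha\ge2$.
\begin{enumerate}[1.]
\item If $\alpha>2$, then $\bar u_c=u_{\rm exp}=u_c$ and the box-crossing property holds only at $u=u_c$. For every $u\in(0,u_c)$ we have $P_u[0\conE\partial B(l)]\asymp l^{1-\alpha}$ as $l\to\infty$.
\item If $\alpha=2$, then $u_{\rm cross}=u_{\rm exp}=u_c$ and the box-crossing property holds if and only if $u\in(0,u_c]$.
\item Whenever the box-crossing property holds, neither set percolates, and each of $P_u[0\conE\partial B(l)]$ and $P_u[0\conV\partial B(l)]$ lies between two negative powers of $l$ for large $l$.
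\end{enumerate}
\end{teo}

The phase diagram does not depend on the grains being ellipses. Replace them by independent copies of a random compact convex set $K\subset\RR^2$ with law $Q$, area $|K|$ and diameter $D$. Segments are allowed. We assume that
\begin{equation}\label{eq:A}\tag{A}
Q\text{ is invariant under rotations and reflections, and }0<E_Q[\,|K|+D\,]<\infty.
\end{equation}
The expectation is finite exactly when bounded sets meet finitely many grains. Define
\[
p(r)=r^2\,Q[D\ge r],\qquad \Lambda=\sup_{r>0}p(r),\qquad I=\int_1^\infty p(r)^3\,\frac{dr}{r}.
\]

\begin{teo}\label{teo:main}
Assume \eqref{eq:A}. There are universal constants $c,C>0$ such that $c/\Lambda\le u_c\le C/\Lambda$, where $1/\infty=0$. For every $u>0$, with probability one:
\begin{enumerate}[1.]
\item $\cE$ percolates if and only if $u>u_c$.
\item $\cV$ percolates if and only if $u<u_c$ and $I<\infty$.
\end{enumerate}
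\end{teo}

\begin{teo}\label{teo:cross}
Assume \eqref{eq:A} and fix $k>0$.
\begin{enumerate}[1.]
\item If $u>u_c$, then $P_u[0\conV\partial B(l)]$ decays exponentially and $P_u[\vLR(l;k)]\to0$.
\item If $0<u\le u_c$, then $\inf_{l>0}P_u[\vLR(l;k)]>0$ and $P_u[0\conV\partial B(l)]\ge c/l$ for $l\ge1$.
\item If $0<u<u_c$, then the box-crossing property holds if and only if $\liminf_{r\to\infty}p(r)>0$. Moreover, $P_u[\vLR(l;k)]\to1$ if and only if $p(r)\to0$.
\item If $u=u_c>0$, the box-crossing property holds provided that $p(r)\to0$ or $\liminf_{r\to\infty}p(r)>0$.
\end{enumerate}
\end{teo}

Theorem \ref{teo:ellipses} is a particular case of Theorem \ref{teo:main}, since an ellipse has $D=2R$ and $|K|=\pi R$.

Let us compare these statements with earlier work. For discs, \eqref{eq:A} is the second moment condition and implies $I<\infty$, so we recover the equality of critical points in \cite{ATT1,ATT2}; see also Penrose \cite{Pen}. The equality $\bar u_c=u_c$ for $\alpha>2$ is in the spirit of those papers, while the range $E_Q[D^2]=\infty$ has no counterpart there. Baldasso \cite{Bal} recently proved that $\cE$ does not percolate at $u_c$ when $\alpha>2$. His criterion requires correlations to be summable over dyadic scales, and for $\alpha=2$ they do not even tend to zero. Gracar, Korfhage and M\"orters \cite{GKM} study when $u_c=0$ for convex grains in all dimensions. In the plane, for grains of finite mean area, they obtain $u_c=0$ for tail index below $2$ and $u_c>0$ for $E_Q[D^2]<\infty$. Theorem \ref{teo:main} gives the exact planar criterion. A condition like $\Lambda<\infty$ appears in the work of Gou\'er\'e \cite{G09} on multiscale models of balls.

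For $\alpha=2$, large crossing probabilities jump at $u_c$. Such jumps are known for fractal percolation \cite{CCD} and for scale-invariant Poisson models \cite{BC}. The scale-invariant stick soup is studied in \cite{NW,TU2}, where polynomial bounds on arm events are proved.

The proofs go as follows. We first apply a finite-size criterion to the grains that are not much larger than the box under consideration. When $\Lambda<\infty$, the absence of larger grains costs only a constant factor. With the Russo--Seymour--Welsh theorem of K\"ohler-Schindler and Tassion \cite{KST}, this gives vacant circuits at all scales at $u_c$, and no decay of correlations is needed. We then apply the OSSS inequality \cite{OSSS}, following \cite{DRT,LPY}, to show that below $u_c$ grains of diameter at most $r$ rarely connect over distances much larger than $r$, uniformly in $r$.

The exponent $3$ in the definition of $I$ appears because it takes three convex sets to surround a point. When $I=\infty$, the triangles of Tykesson and Windisch \cite{TW}, also used in \cite{TU}, occur at infinitely many scales. The main new step is the converse, that all covered circuits together cost as much as these triangles. We use a Peierls argument, as in \cite{ATT2}, based on a dichotomy: a circuit either has three long arcs made of different grains, or it is thin and consists of two long grains joined at their ends.

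Some questions remain. We do not identify the arm exponents for $\alpha=2$. Also, we do not know whether reflection invariance can be dropped from \eqref{eq:A}, although the criteria for $u_c>0$ and $\bar u_c>0$ do not need it (Remark \ref{rem:reflection}).

Section \ref{sec:model} defines the model and states the tools we quote, and Section \ref{sec:simple} estimates the intensity of some families of grains. Section \ref{sec:covered} treats the covered set. Section \ref{sec:sub} deals with $u<u_c$ and proves Theorem \ref{teo:cross}. Section \ref{sec:vacant} completes the proof of Theorem \ref{teo:main}, and Section \ref{sec:arms} proves Theorem \ref{teo:alpha}.

\section{Description of the Model}\label{sec:model}

Assume \eqref{eq:A} from now on. Let $\cK$ be the space of nonempty compact convex subsets of $\RR^2$, and define
\[
\mu(G)=\int_{\RR^2}Q[z+K\in G]\,dz,\qquad G\subset\cK\text{ Borel}.
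\]
Under $P_u$, let $\xi$ be a Poisson process on $\cK$ with intensity $u\mu$. Its points are the \emph{grains}, and $\cE$ is their union. For $r\in(0,\infty]$, let $\cE_r$ be the union of the grains with $D\le r$.

\medskip\noindent\textbf{Notation:} $B(x,r)$ is the closed Euclidean ball, $B(r)=B(0,r)$, and $\cK(a)$ is the set of $K\in\cK$ meeting $B(a)$. As in \cite{TU}, we put $B_\infty(l;k)=[-kl/2,kl/2]\times[-l/2,l/2]$. The events that this box has a left-right crossing in $\cE$ and in $\cV$ are $LR(l;k)$ and $\vLR(l;k)$. Let $A_r(x,l)$ be the event that $\cE_r$ contains a path from $B(x,l)$ to $\partial B(x,2l)$, and set
\[
q_u(l,r)=P_u[A_r(0,l)],\qquad q_u(l)=q_u(l,\infty),\qquad \hat q_u(l)=q_u(l,l).
\]
Constants $c,C$ may change from line to line. Unless called universal, they may depend on $Q$ and $u$, but never on a scale.

\medskip
Let $W=W(K)$ be the smallest width of a strip containing $K$. We have
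\begin{equation}\label{eq:convex}
W\le D,\qquad \tfrac12WD\le|K|\le WD,\qquad \per(K)\le\pi D.
\end{equation}
For a translation invariant set $G\subset\cK$, Steiner's formula gives
\begin{equation}\label{eq:steiner}
\mu(\cK(a)\cap G)=E_Q\big[(|K|+a\per(K)+\pi a^2)\one_G\big].
\end{equation}
Thus each bounded set meets finitely many grains. Consequently $\cE$ is closed, the components of $\cE$ and $\cV$ are path connected, and planar duality gives
\begin{equation}\label{eq:duality}
P_u[\vLR(l;k)]=1-P_u[LR(kl;1/k)].
\end{equation}

We use the Harris--FKG inequality, the Mecke equation and the ergodicity of $\xi$ under translations \cite{LP,MR}. By ergodicity, each of $\cE$ and $\cV$ percolates with probability $0$ or $1$. If it percolates, the probability that $B(l)$ meets one of its unbounded components tends to $1$. In particular,
\begin{equation}\label{eq:noperc}
\liminf_{l\to\infty}q_u(l)<1\quad\text{implies that $\cE$ does not percolate.}
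\end{equation}
Events determined by the grains meeting a bounded set have probabilities that are continuous in $u$. The traces of $\cE_r$ on sets at mutual distances greater than $r$ are independent of each other and of the grains with $D>r$.

\subsection{Russo--Seymour--Welsh estimates}

Theorem 1 of \cite{KST} provides an increasing homeomorphism $\psi$ of $[0,1]$ with the following property. Consider any positively associated bond percolation on $\ZZ^2$ that is invariant under the symmetries of the lattice. If $\mathcal C(m,n)$ denotes the left-right crossing of $[-m,m]\times[-n,n]$, then $P[\mathcal C(3n,n)]\ge\psi(P[\mathcal C(n,3n)])$ for all $n\ge1$.

\begin{lema}\label{lem:rsw}
For all $u,l>0$ we have $P_u[LR(l;3)]\ge\psi(P_u[LR(3l;1/3)])$. The same holds for crossings in $\cE_r$.
\end{lema}

\begin{proof}
Let $s=l/(2n)$ and declare an edge of $s\ZZ^2$ open if it is within distance $2s$ of $\cE$. This process is invariant and positively associated. A covered crossing of either box yields an open crossing, along the sides of the lattice squares that it visits. Conversely, suppose that a box has open crossings for infinitely many $n$. A subsequential Hausdorff limit is a connected subset of $\cE$ in the box that touches both sides. Inside the box $\cE$ is a finite union of compact convex sets, so there is a covered crossing. Hence the discrete crossing probabilities converge to the continuous ones, and the inequality passes to the limit. The proof for $\cE_r$ is identical.
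\end{proof}

\begin{coro}\label{cor:rsw}
For all $\varepsilon,k>0$ there is $\delta=\delta(\varepsilon,k)>0$ such that, for all $u,l>0$ and $r\in(0,\infty]$:
\begin{enumerate}[(i)]
\item If $P_u[LR(l;3)]\le1-\varepsilon$, then $P_u[\vLR(l;k)]\ge\delta$ and $q_u(5l)\le1-\delta$.
\item If $q_u(5l,r)\ge\varepsilon$, then $\cE_r$ crosses $B_\infty(l;k)$ from left to right with probability at least $\delta$. Also, with probability at least $\delta$ it contains a circuit around the origin in $B(10l)\setminus B(5l)$.
\end{enumerate}
\end{coro}

\begin{proof}
In (i), Lemma \ref{lem:rsw} and \eqref{eq:duality} give $P_u[\vLR(l;3)]\ge1-\psi^{-1}(1-\varepsilon)$. In (ii), a crossing of the annulus crosses one of a bounded number of $l\times3l$ boxes in the short direction. So Lemma \ref{lem:rsw} bounds from below the probability that $\cE_r$ crosses $B_\infty(l;3)$. In both cases the usual FKG gluing gives crossings of $B_\infty(l;k)$. Four crossings with $k=14$ give a circuit in $[-7l,7l]^2\setminus(-6l,6l)^2$, which is contained in $B(10l)\setminus B(5l)$.
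\end{proof}

\section{Probability of Simple Events}\label{sec:simple}

Constants in this section are universal.

\subsection{Large grains meeting a ball}

Define
\begin{equation}\label{eq:tau}
\tau(r):=rE_Q[D\one_{D\ge r}]=p(r)+\int_1^\infty p(sr)s^{-2}\,ds,
\end{equation}
so that $p\le\tau\le2\Lambda$. Note also that $p(sr)\le s^2p(r)$ for $s\ge1$.

\begin{lema}\label{lem:tails}
For any $s>0$, we have $I<\infty$ if and only if $\sum_{j\ge0}p(s2^j)^3<\infty$. In that case $p(r)\to0$, $\Lambda<\infty$ and $\sum_{j\ge0}\tau(2^j)^3<\infty$.
\end{lema}

\begin{proof}
For $r\le t\le2r$ we have $p(2r)/4\le p(t)\le4p(r)$. This gives all claims but the last. By \eqref{eq:tau}, $\tau(2^j)\le2\sum_{i\ge0}2^{-i}p(2^{j+i})$, and we conclude by the triangle inequality in $\ell^3$.
\end{proof}

\begin{lema}\label{lem:mass}
Let $l>0$ and $M\ge1$.
\begin{enumerate}[(i)]
\item $\mu(\cK(Ml);\,D\ge l)\le E_Q[|K|\one_{D\ge l}]+CM^2\tau(l)$.
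\item $\mu(\cK(Ml);\,l\le D\le Ml)\le CM^2p(l)$.
\item $\mu(\cK(a);\,D\ge l,\,W\le a)\le CM(a/l)\tau(l)$ for $0<a\le Ml$.
\item $\mu(\cK(2^{i+1});\,D\ge2^i,\,W\le2^k)\le C\sum_{j=i}^k\tau(2^j)$ for integers $i\le k$.
\item $\mu(\dist(0,K)\le W(K))<\infty$.
\end{enumerate}
\end{lema}

\begin{proof}
We use \eqref{eq:convex} and \eqref{eq:steiner}. If $a\le Ml$ and $D\ge l$, then $a\per(K)+\pi a^2\le2\pi MaD$. This proves (i), and also (iii) because $|K|\le aD$ there. In (ii) the integrand in \eqref{eq:steiner} is at most $CM^2l^2$. For (iv) it remains to bound the area term:
\[
E_Q[|K|\one_{D\ge2^i,\,W\le2^k}]\le\sum_{j=i}^{k-1}4^{j+1}Q[D\ge2^j]+2^kE_Q[D\one_{D\ge2^k}]\le4\sum_{j=i}^k\tau(2^j).
\]
The measure in (v) equals $E_Q[|K|+W\per(K)+\pi W^2]$, which is at most $CE_Q[|K|]$.
\end{proof}

In particular, part (i) shows that
\begin{equation}\label{eq:m}
m:=\sup_{l>0}\mu(\cK(2l);\,D\ge l)<\infty\qquad\text{if }\Lambda<\infty.
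\end{equation}

\subsection{Crossing a box with one grain}

By rotation invariance, we can generate a grain as follows: sample it from $Q$, select measurably a segment of length $D$ in it, and rotate both by an independent uniform angle. We call this segment the \emph{axis} of the grain. The midpoints of the axes form a Poisson process of intensity $u$, and the directions are uniform and independent of the lengths.

\begin{lema}\label{lem:one}
Let $k\ge1$, $l>0$ and let $J\subset[4kl,\infty)$ be Borel. Consider the grains with $D\in J$ whose axis has its midpoint in $B(l/4)$ and contains a left-right crossing of $B_\infty(l;k)$. Their number is Poisson with mean at least $ul^2Q[D\in J]/(64k)$.
\end{lema}

\begin{proof}
The midpoint is at horizontal distance at most $3kl/4$ from each of the two vertical sides. Suppose that the axis makes an angle at most $1/(8k)$ with the horizontal. Then it reaches both sides, and its height changes by less than $l/4$ on the way from the midpoint to either one. This condition on the angle has probability $1/(4\pi k)$, and $B(l/4)$ has area $\pi l^2/16$.
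\end{proof}

\section{Phase Transition for the Covered Set}\label{sec:covered}

\subsection{Bounds on the critical point}

Let $h(u,l)$ be the $P_u$-probability that $\cE_{24l}$ has no left-right crossing of $B_\infty(l;3)$.

\begin{lema}\label{lem:finite}
There is a universal $\varepsilon_0\in(0,1)$ with the following property. If $h(u,l)<\varepsilon_0$ for some $l>0$, then $\cE$ percolates and $P_u[B(1)\conV\partial B(n)]$ decays exponentially in $n$.
\end{lema}

\begin{proof}
The square annulus $x+([-3l/2,3l/2]^2\setminus(-l/2,l/2)^2)$ is a union of four $l\times3l$ boxes. Call $x\in l\ZZ^2$ good if $\cE_{24l}$ crosses all four in the long direction. A site is bad with probability at most $4h(u,l)$, and the range of dependence, in lattice units, is universal. By \cite{LSS}, if $\varepsilon_0$ is small then the good sites dominate an independent field of density as close to $1$ as we wish. Hence good sites percolate, and the sizes of $*$-connected bad clusters have exponential tails.

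The crossings at neighboring good sites intersect, so $\cE$ percolates. A vacant path of diameter greater than $5l$ can meet $x+[-l/2,l/2]^2$ only if $x$ is bad, and this gives the exponential decay.
\end{proof}

Define
\[
u^*=\inf\{u>0;\ h(u,l)<\varepsilon_0\text{ for some }l>0\}.
\]
Lemma \ref{lem:one} with $k=3$ gives $h(u,l)\le\exp(-ul^2Q[12l\le D<24l]/192)$. Summing over dyadic intervals shows that $\Lambda\le\frac43\sup_r r^2Q[r\le D<2r]$. Therefore
\begin{equation}\label{eq:upper}
u_c\le u^*\le C/\Lambda
\end{equation}
with $C$ universal. For the opposite bound we use a version of Gou\'er\'e's recursion \cite{G08}.

\begin{lema}\label{lem:rec}
There is a universal $c_1\ge1$ such that, for all $u,l>0$,
\begin{equation}\label{eq:rec}
\hat q_u(8l)\le c_1\hat q_u(l)^2+c_1up(l).
\end{equation}
Moreover, $\cE$ does not percolate if for some $l>0$
\begin{equation}\label{eq:seed}
\hat q_u(l)\le\frac1{2c_1}\qquad\text{and}\qquad u\sup_{r\ge l}p(r)\le\frac1{4c_1^2}.
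\end{equation}
\end{lema}

\begin{proof}
By Lemma \ref{lem:mass}(ii), $\hat q_u(8l)\le q_u(8l,l)+Cup(l)$. Cover each of the circles $\partial B(8l)$ and $\partial B(16l)$ by a bounded number of balls of radius $l$ centered on it. On $A_l(0,8l)$, the events $A_l(x,l)$ and $A_l(y,l)$ both occur for some center $x$ on the first circle and some center $y$ on the second. These two events are independent, which proves \eqref{eq:rec}.

Under \eqref{eq:seed}, induction gives $\hat q_u(8^jl)\le1/(2c_1)$ for all $j\ge0$. Also $\Lambda<\infty$, so \eqref{eq:m} and independence give
\[
1-q_u(8^jl)\ge(1-\hat q_u(8^jl))e^{-um}\ge\tfrac12e^{-um}.
\]
We conclude by \eqref{eq:noperc}.
\end{proof}

We have $\hat q_u(l)\le u\mu(\cK(l);D\le l)\le Cul^2$. Hence \eqref{eq:seed} holds for small $l$ whenever $u\Lambda\le1/(4c_1^2)$, and
\begin{equation}\label{eq:lower}
u_c\ge1/(4c_1^2\Lambda).
\end{equation}

\subsection{Crossings at the critical point}

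\begin{prop}\label{prop:crit}
We have $u_c=u^*$. If $u_c>0$, then
\[
\inf_{l>0}P_{u_c}[\vLR(l;k)]>0\ \text{ for all }k>0,\qquad \sup_{l>0}q_{u_c}(l)<1,
\]
and $\cE$ does not percolate at $u_c$.
\end{prop}

\begin{proof}
If $\Lambda=\infty$, then $u_c=u^*=0$ by \eqref{eq:upper}. Suppose that $\Lambda<\infty$, so that $0<u_c\le u^*<\infty$. By continuity in $u$, we have $h(u^*,l)\ge\varepsilon_0$ for every $l>0$. Independently of $\cE_{24l}$, with probability at least $e^{-u^*m}$ no grain with $D>24l$ meets $B(2l)\supset B_\infty(l;3)$. Thus
\[
P_{u^*}[LR(l;3)]\le1-\varepsilon_0e^{-u^*m}\qquad\text{for all }l>0.
\]
Corollary \ref{cor:rsw}(i) gives the two stated bounds at $u^*$. By \eqref{eq:noperc}, $\cE$ does not percolate at $u^*$, and so $u_c=u^*$.
\end{proof}

Together with \eqref{eq:upper} and \eqref{eq:lower}, this proves all the claims of Theorem \ref{teo:main} about $\cE$.

\begin{prop}\label{prop:critcov}
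If $p(r)\to0$, then $\liminf_{l\to\infty}\hat q_{u_c}(l)>0$.
\end{prop}

\begin{proof}
Note that $u_c>0$. If the claim fails, there is $l$ for which both inequalities in \eqref{eq:seed} are strict at $u_c$. By continuity they hold for some $u>u_c$, contradicting Lemma \ref{lem:rec}.
\end{proof}

\section{Crossings below the Critical Point}\label{sec:sub}

In this section $\Lambda<\infty$, except in the proof of Theorem \ref{teo:cross}. We use the OSSS inequality \cite{OSSS}, in the form for general product spaces used in \cite{DRT}. Let $f$ be a $\{0,1\}$-valued function of finitely many independent coordinates. Suppose that an algorithm determines $f$ by reading coordinates one at a time, each choice depending on the values already read. Then
\begin{equation}\label{eq:osss}
\operatorname{Var}f\le\sum_i\delta_i\operatorname{Inf}_i,
\end{equation}
where $\delta_i$ is the probability that coordinate $i$ is read, and $\operatorname{Inf}_i$ is the probability that resampling it changes $f$.

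\begin{prop}\label{prop:sharp}
There are $c,\eta>0$, depending only on $Q$, such that
\[
q_u(Mr,r)\le(u/u_c)^{cM^\eta}\qquad\text{for all }u\in(0,u_c],\ r>0,\ M\ge1.
\]
\end{prop}

\begin{proof}
Let $\delta=1-\sup_lq_{u_c}(l)$, which is positive by Proposition \ref{prop:crit}. Fix $v\le u_c$. The events $A_r(0,4^jr)$, $j\ge1$, are independent, and each has probability at most $1-\delta$. So there are $\eta\in(0,1/2]$ and $C\ge2$, depending only on $\delta$, such that
\begin{equation}\label{eq:truncarm}
P_v[\cE_r\text{ connects }B(2r)\text{ to }\partial B(t)]\le C(r/t)^\eta\qquad\text{for }t>2r.
\end{equation}

Put $l=Mr$, let $f$ be the indicator of $A_r(0,l)$, and let $F(v)=q_v(l,r)$. Tile the plane by half-open squares $S$ of side $r$ and center $z_S$. Let $\xi_S$ consist of the grains with $D\le r$ whose lexicographically smallest point lies in $S$. These grains are contained in $B(z_S,2r)$. We keep only the finitely many squares for which this ball meets $B(2l)$, since they determine $f$.

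\medskip\noindent\textbf{The algorithm:} Fix $t\in[l,2l]$. At each step, let $Z$ be the union of $\partial B(t)$ and the revealed grains that are connected to it through revealed grains. As long as there is an unrevealed square $S$ with $B(z_S,2r)\cap Z\ne\varnothing$, reveal $\xi_S$ for the first such square in a fixed order. Every crossing of the annulus meets $\partial B(t)$, so this algorithm determines $f$.

If $S$ is revealed, then $B(z_S,2r)$ meets $\partial B(t)$ or is connected to it in $\cE_r$. By \eqref{eq:truncarm}, the probability $\delta_S(t)$ that $S$ is revealed is at most $Cr^\eta\,\big||z_S|-t\big|^{-\eta}$. Hence
\begin{equation}\label{eq:reveal}
\frac1l\int_l^{2l}\delta_S(t)\,dt\le CM^{-\eta}.
\end{equation}

\noindent\textbf{The influences:} Let $\Phi$ be the expectation of $f$ when each square $S$ has its own intensity $v_S$. This function is smooth and nondecreasing in each $v_S$. On the diagonal $\mathbf v=(v,\dots,v)$ we have $\sum_S\partial_S\Phi(\mathbf v)=F'(v)$.

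Write each $\xi_S$ as a sum of $n$ independent Poisson processes of intensity parameter $v/n$. These are our coordinates, and the algorithm reads all $n$ of them when it reveals $S$. If resampling a coordinate changes $f$, then emptying that coordinate changes $f$ in one of the two configurations. As $f$ is increasing, each coordinate belonging to $S$ has influence at most
\[
2\big(\Phi(\mathbf v)-\Phi(\mathbf v-\tfrac vn\mathbf e_S)\big),
\]
where $\mathbf e_S$ is the corresponding unit vector. Applying \eqref{eq:osss} and letting $n\to\infty$, we get
\[
F(v)(1-F(v))\le2v\sum_S\delta_S(t)\,\partial_S\Phi(\mathbf v).
\]

Average over $t$ using \eqref{eq:reveal}, and recall that $1-F(v)\ge\delta$. We obtain $vF'(v)\ge cM^\eta F(v)$ on $(0,u_c]$. Thus $F(v)v^{-cM^\eta}$ is nondecreasing, and the result follows from $F(u_c)\le1$.
\end{proof}

\begin{coro}\label{cor:sub}
Let $0<u<u_c$.
\begin{enumerate}[(i)]
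\item If $\liminf_{r\to\infty}p(r)=0$, then $\liminf_{l\to\infty}q_u(l)=0$.
\item If $p(r)\to0$, then $q_u(l)\to0$.
\item If $I<\infty$, then $\sum_{j\ge0}\hat q_u(2^j)^3<\infty$.
\end{enumerate}
\end{coro}

\begin{proof}
Proposition \ref{prop:sharp} and Lemma \ref{lem:mass}(i) give
\[
q_u(Mr)\le(u/u_c)^{cM^\eta}+uE_Q[|K|\one_{D\ge r}]+CuM^2\tau(r).
\]
Suppose that $r_n\to\infty$ and $p(r_n)\to0$. Then $p(sr_n)\to0$ for each $s\ge1$, so $\tau(r_n)\to0$ by \eqref{eq:tau} and dominated convergence. Letting $n\to\infty$ and then $M\to\infty$ proves (i) and (ii).

If $I<\infty$, then $\hat q_u(l)\to0$ by (ii). For all large $j$, \eqref{eq:rec} therefore gives
\begin{equation}\label{eq:linear}
\hat q_u(2^{j+3})\le\tfrac12\hat q_u(2^j)+c_1up(2^j).
\end{equation}
Since $(a+b)^3\le4a^3+4b^3$, we get $\hat q_u(2^{j+3})^3\le\frac12\hat q_u(2^j)^3+Cp(2^j)^3$. Summing over $j$ and using Lemma \ref{lem:tails}, we see that the partial sums in (iii) are bounded.
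\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:cross}]
Part 1 follows from Lemma \ref{lem:finite}, since $u_c=u^*$. For the crossing probability, cover the left side of the box by unit balls and use a union bound.

The first claim of part 2 is in Proposition \ref{prop:crit}. The same union bound then gives $P_u[B(1)\conV\partial B(l)]\ge c/l$ for $l\ge2$. The second claim follows by FKG, since $P_u[B(1)\subset\cV]>0$.

For parts 3 and 4 we use the bounds
\begin{equation}\label{eq:twosided}
1-e^{-c(k)up(4l)}\le1-P_u[\vLR(l;k)]\le C(k)\,q_u(l/4).
\end{equation}
The middle term is the probability of a vertical covered crossing. The lower bound is Lemma \ref{lem:one}, applied after a rotation to a sub-box of height $l$ and width $\min(k,1)l$. The upper bound follows by covering the bottom side with balls of radius $l/4$.

Part 3 now follows from part 2, \eqref{eq:twosided} and Corollary \ref{cor:sub}. So does part 4 when $\liminf p>0$. When $p\to0$, Proposition \ref{prop:critcov} and Corollary \ref{cor:rsw}(ii) give $\liminf_lP_{u_c}[LR(l;k)]>0$ for all $k$, and we conclude by \eqref{eq:duality} and part 2.
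\end{proof}

\section{Phase Transition for the Vacant Set}\label{sec:vacant}

\subsection{Circuits made of three grains}

\begin{prop}\label{prop:triangles}
If $I=\infty$, then $\cV$ does not percolate for any $u>0$.
\end{prop}

\begin{proof}
We use the construction of \cite{TW,TU}. Let $n_1,n_2,n_3$ be unit vectors at mutual angles $2\pi/3$. Let $T_i(l)$ be the copy of $B_\infty(l;6)$ centered at $ln_i$ whose long sides are orthogonal to $n_i$. It lies in the strip $\{l/2\le\langle x,n_i\rangle\le3l/2\}$. The intersection of two of these strips is contained in both boxes, because $9/(2\sqrt3)<3$. Hence three segments crossing the three boxes in the long direction intersect pairwise, and they form a triangle around the open ball of radius $l/2$.

Let $H_l$ be the event that, for each $i$, the box $T_i(l)$ is crossed in the long direction by an axis with midpoint in $B(ln_i,l/4)$. These balls are all disjoint as $i$ varies and $l$ runs over powers of $2$. So the events $H_{2^j}$ are independent, and Lemma \ref{lem:one} gives
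\begin{equation}\label{eq:triangle}
P_u[H_l]\ge\big(1-e^{-cup(24l)}\big)^3.
\end{equation}
By Lemma \ref{lem:tails}, $\sum_jP_u[H_{2^j}]=\infty$. Thus infinitely many of these events occur almost surely, and every vacant component is bounded.
\end{proof}

\subsection{The shape of a covered circuit}

By a \emph{polygon} we mean a closed polygonal curve, possibly with self-intersections. An \emph{arc} is a union of consecutive edges, or a single vertex.

\begin{lema}\label{lem:polygon}
Consider a locally finite family of compact convex sets, none containing the origin. Suppose that the component of the origin in the complement of their union is bounded. Then there is a polygon with nonzero winding number around the origin whose edges are contained in pairwise distinct members of the family.
\end{lema}

\begin{proof}
The union $X$ of finitely many of the sets separates $0$ from $\infty$. By Borsuk's separation criterion, $\log z$ has no continuous branch on $X$. It has a branch on each of the convex sets, and two such branches differ by a constant on the intersection of their sets. If every polygon with each edge inside one of the sets had winding number zero, these branches could be adjusted to agree. So some such polygon has nonzero winding number. Choose one with the fewest edges.

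Suppose that two of its edges, $[x_{i-1},x_i]$ and $[x_{j-1},x_j]$, lie in the same set $K$. Replace them by $[x_{i-1},x_j]$ and $[x_{j-1},x_i]$, which also lie in $K$. This splits the polygon into two polygons with fewer edges. Their winding numbers add up to the original one, since $K$ is convex and avoids the origin. This contradicts minimality.
\end{proof}

\begin{lema}\label{lem:dichotomy}
Let $\Gamma$ be a polygon of diameter $\Delta$ whose convex hull contains $B(L)$, where $L>0$. Then at least one of the following holds.
\begin{enumerate}[(a)]
\item $\Gamma$ has three edge-disjoint arcs, each of diameter at least $\Delta/4$.
\item For some $d\in[L,\Delta]$, there are two edges $e,e'$ of length at least $\Delta/2$ that meet $B(d)$, and an arc of diameter $d$ that uses neither of them and contains an endpoint of $e$.
\end{enumerate}
\end{lema}

\begin{proof}
Take vertices $x,y$ at distance $\Delta$. They split $\Gamma$ into two arcs $\gamma,\gamma'$ from $x$ to $y$. Let $e$ be the first edge of $\gamma$ such that the part of $\gamma$ up to and including $e$ has diameter at least $\Delta/4$. If the part after $e$ also has diameter at least $\Delta/4$, these two parts and $\gamma'$ give (a). Otherwise the parts before and after $e$ both have diameter less than $\Delta/4$, so $e$ has length at least $\Delta/2$. In the same way, either (a) holds or $\gamma'$ has an edge $e'$ of length at least $\Delta/2$.

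Removing $e$ and $e'$ leaves two arcs, each containing an endpoint of $e$ and an endpoint of $e'$. Let $d$ be the larger of their diameters. Every vertex of $\Gamma$ is within distance $d$ of $e$ and within distance $d$ of $e'$. By convexity,
\[
B(L)\subset(e+B(d))\cap(e'+B(d)).
\]
Hence both edges meet $B(d)$. Also $d\ge L$, because $e+B(d)$ lies in a strip of width $2d$.
\end{proof}

\subsection{Percolation of the vacant set}

\begin{prop}\label{prop:peierls}
Let $b_j=\hat q_u(2^j)+\tau(2^j)$. If $\sum_{j\ge0}b_j^3<\infty$, then $\cV$ percolates almost surely.
\end{prop}

\begin{proof}
Let $L=2^n$ with $n\ge9$, and define
\[
F_L=\{K\in\cK;\ \dist(0,K)\le\max(L,W(K))\}.
\]
By \eqref{eq:steiner} and Lemma \ref{lem:mass}(v), $\mu(F_L)<\infty$. Let $\xi^L$ be the restriction of $\xi$ to the complement of $F_L$. Let $U_L$ be the event that the vacant component of the origin for $\xi^L$ is bounded. We will prove that
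\begin{equation}\label{eq:goal}
P_u[U_L]\le C\sum_{j\ge n-9}b_j^3,
\end{equation}
with $C$ independent of $n$. This suffices. Indeed, for large $n$ we then have $P_u[U_L]<1$, and the event $\{\xi(F_L)=0\}$ is independent of $U_L$ and has positive probability. So $\cV$ percolates with positive probability, and by ergodicity with probability one.

On $U_L$, Lemma \ref{lem:polygon} gives a polygon $\Gamma$ whose edges lie in distinct grains of $\xi^L$. It avoids $B(L)$ and winds around it, so its convex hull contains $B(L)$. Let $\Delta\in(2^{k-1},2^k]$ be its diameter. Then $k\ge n$ and $\Gamma\subset B(2^k)$. By the definition of $F_L$,
\begin{equation}\label{eq:thin}
\text{a grain of $\xi^L$ that meets $B(a)$ has $W\le a$.}
\end{equation}
In particular, all the grains used by $\Gamma$ have $W\le2^k$. We bound the probabilities of the two cases in Lemma \ref{lem:dichotomy}.

\medskip\noindent\textbf{Three long arcs:} Suppose that (a) holds, and let $s=2^{k-9}$. Each of the three arcs is connected and has diameter greater than $64s$, so it cannot be covered by two balls of radius $8s$. We can thus pick one point on each arc, at mutual distances at least $8s$. Moving them to the nearest lattice points gives $x_1,x_2,x_3\in s\ZZ^2\cap B(2^k+s)$, at mutual distances at least $6s$, such that the $i$-th arc meets $B(x_i,s)$. The number of possible triples is bounded by a universal constant.

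For each $i$, either the $i$-th arc uses a grain with $D>s$, or $A_s(x_i,s)$ occurs. Different arcs use different grains. Let $N$ be the number of grains of $\xi$ that meet $B(2^k)$ and have $D>s$ and $W\le2^k$. Then for some $t\in\{0,1,2,3\}$ we have $N\ge t$, and $3-t$ of the events $A_s(x_i,s)$ occur.

For a fixed triple, these three events and $N$ are independent. The variable $N$ is Poisson, with mean at most $C\tau(s)$ by Lemma \ref{lem:mass}(iii), and so $P_u[N\ge t]\le(C\tau(s))^t$. Therefore the probability of case (a) with a given $k$ is at most
\begin{equation}\label{eq:casea}
C\sum_{t=0}^3\tau(s)^t\,\hat q_u(s)^{3-t}\le Cb_{k-9}^3.
\end{equation}

\noindent\textbf{Two long edges:} Suppose that (b) holds with $d\in(2^{i-1},2^i]$, so that $n\le i\le k$. By \eqref{eq:thin}, the grains $K,K'$ containing $e,e'$ belong to
\[
G=\cK(2^i)\cap\{D\ge2^{k-2},\ W\le2^i\}.
\]
Lemma \ref{lem:mass}(iii) gives $\mu(G)\le C2^{i-k}b_{k-2}$.

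Now put $s=2^{i-3}$, and let $X(K)$ be the set of $x\in s\ZZ^2$ such that $B(x,s)$ meets $K\cap B(2^k)$. Since $K$ lies in a strip of width $2^i$, the set $X(K)$ has at most $C2^{k-i}$ elements. The arc in (b) has diameter greater than $4s$, meets $B(x,s)$ for some $x\in X(K)$, and is covered by grains other than $K$ and $K'$. Hence the configuration $\xi-\delta_K-\delta_{K'}$ belongs to the event
\[
H(K)=\bigcup_{x\in X(K)}\Big(A_s(x,s)\cup\{\text{a grain with $D\ge s$ and $W\le2^k$ meets }B(x,2s)\}\Big).
\]
For a deterministic $K\in G$, translation invariance and Lemma \ref{lem:mass}(iv) give
\[
P_u[H(K)]\le C2^{k-i}\sum_{j=i-3}^kb_j.
\]
By the Mecke equation, the probability of case (b) with given $i$ and $k$ is at most
\begin{equation}\label{eq:caseb}
\begin{split}
u^2\int_G\int_GP_u[H(K)]\,\mu(dK)\,\mu(dK')
&\le C2^{i-k}\,b_{k-2}^2\sum_{j=i-3}^kb_j\\
&\le C2^{i-k}\sum_{j=i-3}^k\big(b_{k-2}^3+b_j^3\big).
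\end{split}
\end{equation}

For a fixed value of $t=k-i\ge0$, the sum of \eqref{eq:caseb} over $i\ge n$ is at most $C(t+4)2^{-t}\sum_{j\ge n-3}b_j^3$. Summing this over $t$, and adding the sum of \eqref{eq:casea} over $k\ge n$, proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{teo:main}]
The case $I=\infty$ is Proposition \ref{prop:triangles}. Suppose that $I<\infty$, so that $p\to0$ and $u_c>0$. For $u<u_c$, Lemma \ref{lem:tails} and Corollary \ref{cor:sub}(iii) verify the hypothesis of Proposition \ref{prop:peierls}, and $\cV$ percolates.

For $u\ge u_c$, Proposition \ref{prop:critcov} and Corollary \ref{cor:rsw}(ii) show that a covered circuit surrounds $B(l)$ with probability bounded away from zero as $l\to\infty$. So the probability that $B(l)$ meets an unbounded vacant component does not tend to $1$, and $\cV$ does not percolate.
\end{proof}

\begin{remark}\label{rem:reflection}
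Reflection invariance was used only through Lemma \ref{lem:rsw}. The bounds \eqref{eq:upper} and \eqref{eq:lower} and Propositions \ref{prop:triangles} and \ref{prop:peierls} do not rely on it. Moreover, if $u\Lambda\le1/(4c_1^2)$, then \eqref{eq:rec} gives $\hat q_u(l)\le1/(2c_1)$ for all $l$, and \eqref{eq:linear} follows directly. So under rotation invariance alone we still have $c/\Lambda\le u_c\le C/\Lambda$, and $\bar u_c>0$ if and only if $I<\infty$.
\end{remark}

\section{Connection Probabilities for Ellipses}\label{sec:arms}

We now prove Theorem \ref{teo:alpha}. The grains are ellipses with $\rho[r,\infty)\asymp r^{-\alpha}$ and $\alpha\ge2$, so $p(r)\asymp r^{2-\alpha}$ for $r\ge1$. The claims about thresholds, percolation and the box-crossing property follow from Theorems \ref{teo:main} and \ref{teo:cross}. It remains to bound the connection probabilities.

Fix $u\in(0,u_c]$ and write
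\[
\theta(l)=P_u[0\conE\partial B(l)],\qquad \Theta(l)=1+\int_0^l\theta(s)\,ds.
\]
Since $|K|=\pi D/2$, formula \eqref{eq:steiner} gives
\begin{equation}\label{eq:ellmass}
\mu(\cK(a);\,D\ge r)\le C(1+a)r^{1-\alpha}\qquad\text{for }r\ge1,\ 0\le a\le2r.
\end{equation}
The ellipses with $D>2l$ that contain the origin have $\mu$-measure of order $l^{1-\alpha}$. Hence $\theta(l)\ge cl^{1-\alpha}$ for $l\ge1$.

\begin{lema}\label{lem:theta}
For $1\le l\le r$ and $t>3r$,
\[
\theta(t)\le\theta(l)\,P_u[B(3r)\conE\partial B(t)]+Cr^{1-\alpha}\Theta(l).
\]
\end{lema}

\begin{proof}
Let $X$ be the supremum of the norm over the component of the origin in $\cE_r$, with $X=0$ if $0\notin\cE_r$. The event $\{X\ge l\}$ has probability at most $\theta(l)$ and is determined by grains contained in $B(2r)$. It is therefore independent of the existence of a covered path from $\partial B(3r)$ to $\partial B(t)$. This gives the first term.

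If $X<l$ and $0\conE\partial B(t)$, then a grain with $D>r$ meets $B(X)$. Such grains are independent of $X$. By \eqref{eq:ellmass}, the probability of this case is at most $Cr^{1-\alpha}E_u[1+\min(X,l)]\le Cr^{1-\alpha}\Theta(l)$.
\end{proof}

\subsection{The subcritical phase for \texorpdfstring{$\alpha>2$}{alpha greater than 2}}

Let $\alpha>2$ and $u<u_c$. By Corollary \ref{cor:sub}(ii), $\hat q_u(l)\to0$. So \eqref{eq:rec} shows that $y(l)=l^{\alpha-2}\hat q_u(l)$ satisfies $y(8l)\le y(l)/2+C$ for large $l$. Thus $y$ is bounded on $[1,\infty)$, and with \eqref{eq:ellmass} we get
\[
q_u(l)\le Cl^{2-\alpha}\qquad\text{for }l\ge1.
\]
Put $t_j=6^j\theta(6^j)$ and $S_j=1+t_0+\dots+t_j$, so that $\Theta(6^j)\le CS_j$. Lemma \ref{lem:theta} with $r=l=6^j$ and $t=6l$ gives
\[
t_{j+1}\le6t_j\,q_u(3\cdot6^j)+C6^{j(2-\alpha)}S_j\le C6^{j(2-\alpha)}S_j.
\]
Hence $S_{j+1}\le(1+C6^{j(2-\alpha)})S_j$, and $(S_j)$ is bounded. It follows that $t_{j+1}\le C6^{j(2-\alpha)}$, that is, $\theta(l)\le Cl^{1-\alpha}$. This completes part 1 of Theorem \ref{teo:alpha}.

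\begin{remark}
Section 5.3 of the arXiv version of \cite{TU} proposes the order $l^{2-\alpha}$ for $\theta(l)$. The lower bound given there concerns an ellipse meeting $B(l)$, which need not be connected to the origin. By the above and \eqref{eq:twosided}, $l^{2-\alpha}$ is the order of $q_u(l)$.
\end{remark}

\subsection{Polynomial bounds}

The lower bounds in part 3 of Theorem \ref{teo:alpha} have already been proved: $cl^{1-\alpha}$ for the covered set and $c/l$ for the vacant set.

For the vacant upper bound it is enough to find independent covered circuits, each with probability bounded below, along a geometric sequence of scales. When $\alpha=2$, we take the events $H_{2^j}$ of \eqref{eq:triangle}. When $\alpha>2$ and $u=u_c$, we take circuits of $\cE_l$ in $B(2l)\setminus B(l)$ for $l=4^j$ and $j$ large. They are independent, and Proposition \ref{prop:critcov} and Corollary \ref{cor:rsw}(ii) bound their probabilities from below.

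For the covered upper bound, let $u\le u_c$ and define the nonincreasing function
\[
g(M)=\sup_{r\ge1}P_u[B(r)\conE\partial B(Mr)].
\]
We first check that $g(M)\to0$. Take $M>4$, $r\ge1$ and $r_j=M^jr$. By \eqref{eq:ellmass}, outside an event of probability $Cn/M$ there is no $j<n$ for which a grain with $D>r_{j+1}/2$ meets $B(2r_j)$. The events $A_{r_{j+1}/2}(0,r_j)$ are determined by disjoint families of grains. By Proposition \ref{prop:crit}, each has probability at most $1-\delta$ for some fixed $\delta>0$. Thus $g(M^n)\le(1-\delta)^n+Cn/M$, and we let $M\to\infty$ and then $n\to\infty$.

For $M>3$ and $l\ge1$, Lemma \ref{lem:theta} with $r=Ml$ and $t=M^2l$ gives
\[
\theta(M^2l)\le g(M/3)\,\theta(l)+\frac{c_2}{Ml}\,\Theta(l),
\]
where $c_2$ does not depend on $M$. Fix $M$ such that $g(M/3)+3c_2/M\le1/2$, and then $\eta\in(0,1/2]$ such that $M^{2\eta}\le2$. The bound $\theta(s)\le2s^{-\eta}$ is trivial for $s\le M^2$. If it holds on $(0,l]$ for some $l\ge1$, then $\Theta(l)\le6l^{1-\eta}$, and so
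\[
\theta(M^2l)\le2l^{-\eta}\big(g(M/3)+3c_2/M\big)\le l^{-\eta}\le2(M^2l)^{-\eta}.
\]
By induction the bound holds for all $s>0$. This finishes the proof of Theorem \ref{teo:alpha}.\qed

\end{document}
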